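\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\x{{\bf x}}
\def\bu{{\bf u}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\T{\mathcal T}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\Sp{{\rm Sp}}
\def\lsp{\mathfrak{sp}}
\def\m{\mathfrak m}
\def\g{\mathfrak g}

\begin{document}
\title{Algebraic and transcendental isoperiodic deformations\\ of Toda curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isoperiodicity equations that Dragovi\'c and Shramchenko derived for Toda families and generalized Toda families of hyperelliptic curves. We prove that, in every genus $g$, a generalized Toda family is algebraic if and only if it is a Toda family, and that otherwise it has the largest possible transcendence degree $2g$. We show that any number of distinct transcendental families are algebraically independent, and that the order of the equations cannot be lowered. We also describe the deformations at nongeneric initial data, characterize the isoperiodic solutions by a condition at one point, and find the transcendence degrees for holomorphic differentials. We conclude with an application to isoequilibrium deformations of real intervals.
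\end{abstract}

\tableofcontents

\section{Introduction}

A hyperelliptic Riemann surface with two points $\infty^\pm$ at infinity is a Toda curve of order $N$ when the divisor $N(\infty^+-\infty^-)$ is principal. We allow complex branch points. These surfaces are the spectral curves of periodic Toda chains, and they correspond to solvable polynomial Pell equations. Dragovi\'c and Shramchenko \cite{DS} studied the deformations that preserve this property, called {\it Toda families}. They also introduced {\it generalized Toda families}, along which a differential $\Omega$ of the third kind with poles at $\infty^\pm$ keeps arbitrary fixed periods. Write the branch points as $0,1,x_1,\dots,x_g,u_1,\dots,u_g$. The main theorem of \cite{DS} (Theorem 2, extended in Theorem 3) says that along these families the functions $u_m(x_1,\dots,x_g)$ satisfy a rational system of second order. Theorem 4 of \cite{DS} gives local existence and uniqueness of a family for generic initial data.

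This system involves neither $N$ nor the periods. It does not tell how the Toda families are distinguished among its solutions, or whether some families satisfy further equations, alone or jointly. We answer these questions in every genus and for all values of the periods. Our main results, Theorems \ref{thm_dichotomy} and \ref{thm_independence}, give the following.

\begin{quote}
{\it The Toda families are algebraic. If $\bu^1,\dots,\bu^s$ are generalized Toda families that are not Toda families, and no two of them differ only by the numbering of $u_1,\dots,u_g$, then the $2gs$ functions}
$$u^i_m,\quad \partial u^i_1/\partial x_k,\qquad 1\le i\le s,\quad 1\le m,k\le g,$$
{\it are algebraically independent over $\C(x_1,\dots,x_g)$.}
\end{quote}

All other derivatives are rational in these functions and the $x_k$, so this is the largest possible independence. In particular, one polynomial relation between the branch points forces a generalized Toda family to be a Toda family. It also follows that the order of the equations cannot be lowered by adjoining auxiliary functions (Corollary \ref{cor_minimal}).

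Along the way we sharpen the local theory. Theorem \ref{thm_local} needs no genericity assumption: the deformation always exists as a finitely valued function of the $x_k$, and we compute the number of its values. Theorem \ref{thm_converse} is a converse to the main theorem of \cite{DS}. A solution of the second order system is isoperiodic if and only if its first derivatives satisfy an explicit condition at one point, and this condition is empty for $g=1$. Here one has to admit holomorphic differentials $\Omega$ as well, and we determine the transcendence degrees in that case too.

For $g=1$ the generalized Toda families correspond to Picard's solutions of the sixth Painlev\'e equation, and the statement about a single family is classical, see Remark \ref{rem_picard}. In higher genus, the spaces of Toda curves and the associated Betti map were studied in \cite{ACZ,BCZ,BG}. Topological closures of isoperiodic leaves, for curves that are not required to stay hyperelliptic, were studied in \cite{CD,Win}. The model for our independence statement is the work of Nagloo and Pillay on generic Painlev\'e equations \cite{NP}.

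The Ax--Schanuel theorem \cite{BT,BCFN} reduces our questions to the monodromy of the Zariski closure of the families. This variety is not known in advance, and the main step is to find its monodromy from a local computation along the family (Propositions \ref{prop_monodromy} and \ref{prop_rigidity}).

\section{Toda curves and isoperiodic families}

Fix $g\ge1$. Let $\M\subset\C^{2g}$ be the set of pairs $\x=(x_1,\dots,x_g)$, $\bu=(u_1,\dots,u_g)$ for which the set $\B=\{0,1,x_1,\dots,x_g,u_1,\dots,u_g\}$ has $2g+2$ elements. Put
$$R(z)=z(z-1)\prod_{j=1}^g(z-x_j),\qquad U(z)=\prod_{j=1}^g(z-u_j),\qquad \Delta=RU.$$
Let $\T$ be the compact Riemann surface of the curve $v^2=\Delta(z)$, with $v\sim\pm z^{g+1}$ at $\infty^\pm$. A nonzero differential on $\T$ with at most simple poles at $\infty^\pm$ and no other poles has the form
\begin{equation}\label{Omega}
\Omega=\frac{q(z)\,dz}{v},\qquad q\neq0,\quad \deg q\le g.
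\end{equation}
It is of the third kind if $\deg q=g$, and of the first kind otherwise. Its {\it periods} are its integrals over all cycles of $\T\setminus\{\infty^\pm\}$, including those around the punctures. They determine its class $[\Omega]$ in the first of the two spaces
$$E=H^1(\T\setminus\{\infty^\pm\},\C)\supset H=H^1(\T,\C),\qquad \dim E=2g+1.$$
The quotient $E/H$ is identified with $\C$ by the residue at $\infty^+$. Over a simply connected set of parameters we identify the cohomology spaces by flat transport, and we write $\nabla$ for the resulting differentiation of classes.

\begin{definition}
Let $X\subset\C^g$ be a ball. A holomorphic map $\bu:X\to\C^g$ with $(\x,\bu(\x))\in\M$ is an isoperiodic family if there is a differential \eqref{Omega}, holomorphic in $\x$, whose periods are constant.
\end{definition}

We shall see in Theorem \ref{thm_converse} that $\bu$ determines $\Omega$ up to a constant factor, so we may speak of families of the first and of the third kind. Those of the third kind are the generalized Toda families of \cite{DS}.

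The Toda families are exactly the isoperiodic families whose group of periods is cyclic. Indeed, if this group is $\lambda\mathbb Z$, the divisor of $\exp(2\pi{\rm i}\lambda^{-1}\int\Omega)$ is a nonzero multiple of $\infty^+-\infty^-$. Conversely, let $N(\infty^+-\infty^-)=(f)$ for every $\x$. Then $d\log f$ is the differential with residues $\pm N$ and imaginary periods, so it varies continuously. Its periods lie in $2\pi{\rm i}\mathbb Z$ and are therefore constant.

\begin{lemma}\label{lemma_basis}
{\rm (i)} Let $r$ be a polynomial of degree at most $g$. If the differential
$$\eta=\Big(r(z)+\sum_{a\in\B}\frac{b_a}{z-a}\Big)\frac{dz}{v}$$
has zero periods, then $\eta=-d(p/v)$ for a polynomial $p$ with $\deg p\le g+1$ and $p(a)=2b_a$, $a\in\B$.

{\rm (ii)} For any distinct $a_1,\dots,a_g\in\B$, the classes of $z^jdz/v$, $0\le j\le g$, and $dz/((z-a_m)v)$, $1\le m\le g$, form a basis of $E$.
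\end{lemma}
{\it Proof.} The differential $\eta$ is odd under $v\mapsto-v$, so it has no residues at the ramification points. If its periods vanish, it has an odd primitive. This primitive has at most simple poles at the ramification points and no other poles, so it equals $-p/v$ with $\deg p\le g+1$. Comparing the poles gives $p(a)=2b_a$. For a linear relation between the classes in (ii), the polynomial $p$ has $g+2$ zeros. Hence $p=0$ and the relation is trivial. $\Box$

\medskip
The smoothness in the next theorem is essentially known, see \cite[Section 3]{BG}. The case of the third kind with all $\mu_m=0$ is Theorem 4 of \cite{DS}.

\begin{theorem}\label{thm_local}
Let $(\x^0,\bu^0)\in\M$, let $q^0\ne0$ have degree at most $g$, and let $\mu_m\ge0$ be the order of vanishing of $q^0$ at $u_m^0$. The triples $(\x,\bu,q)$ near $(\x^0,\bu^0,q^0)$ with the same periods form a complex manifold $\mathcal L$ of dimension $g$. The projection of this germ to the $\x$-space is finite, of degree
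$$\prod_{m=1}^g(\mu_m+1).$$
In particular, an isoperiodic family with these initial data exists if and only if $q^0(u^0_m)\neq0$ for all $m$, and it is then unique.
\end{theorem}
{\it Proof.} The derivative of $\Omega$ with respect to a branch point $a$ is $\Omega/(2(z-a))$. The polynomial $q^0$ is nonzero at $g$ or more of the $2g$ points $x_j^0,u_j^0$. By Lemma \ref{lemma_basis}(ii) the map $(\x,\bu,q)\mapsto[\Omega]$ is a submersion, so $\mathcal L$ is smooth of dimension $g$. The same argument shows that
\begin{equation}\label{localiso}
(\x,\bu,q)\mapsto(\x,[\Omega])\quad\mbox{is locally biholomorphic where all } q(u_m)\ne0 .
\end{equation}

Now fix $\x=\x^0$. Let $\mathfrak n$ be the maximal ideal in the ring of germs of functions of $(\bu,q)$, and let $I_0$ be the ideal generated by the components of $[\Omega]-[\Omega^0]$. If $I_0$ has finite codimension, then the projection is finite and this codimension is its degree.

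Put $\varepsilon_m=u_m-u_m^0$ and $t_m=\varepsilon_m/(z-u_m^0)$. Let $T_\mu(t)$ be the Taylor polynomial of degree $\mu$ of $\sqrt{1-t}$. Then $q^0\prod_mT_{\mu_m}(t_m)$ is a polynomial in $z$ of degree at most $g$. We write
$$q=r+q^0\prod_mT_{\mu_m}(t_m)$$
and use the $\varepsilon_m$ and the coefficients of $r$ as coordinates. Let $I$ be the ideal generated by the coefficients of $r$ and the powers $\varepsilon_m^{\mu_m+1}$.

On cycles that avoid the branch points we have $v=v^0\prod_m\sqrt{1-t_m}$. No Taylor coefficient of $\sqrt{1-t}$ vanishes, so $T_\mu(t)/\sqrt{1-t}=1+c_\mu t^{\mu+1}+\cdots$ with $c_\mu\neq0$. Therefore
$$[\Omega]-[\Omega^0]\equiv\Big[\frac{r\,dz}{v^0}\Big]+\sum_{m=1}^gc_{\mu_m}\varepsilon_m^{\mu_m+1}\Big[\frac{q^0\,dz}{(z-u_m^0)^{\mu_m+1}v^0}\Big]\pmod{\mathfrak nI}.$$
The function $q^0/(z-u_m^0)^{\mu_m+1}$ has a simple pole at $u_m^0$. Lemma \ref{lemma_basis}(ii) thus gives $I_0+\mathfrak nI=I$, and $I_0=I$ by Nakayama's lemma. This ideal has codimension $\prod(\mu_m+1)$.

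Finally, a map between smooth germs of the same dimension has a holomorphic section if and only if it is an isomorphism. $\Box$

\section{Isoperiodicity equations}

We write $\partial_k=\partial/\partial x_k$, $u_{m,k}=\partial_ku_m$ and $u_{m,kn}=\partial_k\partial_nu_m$. Vector fields $D$ on $X$ act at fixed $z$, and a prime on a function of $z$ denotes $d/dz$. Put
$$\ell_k(z)=\frac{R(z)}{(z-x_k)R'(x_k)},\qquad p_D=\sum_{k=1}^gq(x_k)\,(Dx_k)\,\ell_k,\qquad \xi_D=\frac{p_D}{q}.$$
Following the idea of Grinevich and Schmidt \cite{GS}, we add $q$ to the unknowns. Where all $q(u_m)\neq0$, consider the first order system
\begin{equation}\label{pfaff}
Du_m=\xi_D(u_m),\qquad Dq=-p_D'+\frac12\sum_{a\in\B}\frac{p_D(z)-q(z)\,Da}{z-a},\qquad D=\partial_1,\dots,\partial_g.
\end{equation}

To write down the second order system of \cite{DS}, set
\begin{align*}
C_m&=\sum_{i}\frac{x_i(x_i-1)\,u_{m,i}}{u_m(u_m-1)(x_i-u_m)},\\
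A_m&=\frac2{u_m}+\frac2{u_m-1}+\sum_j\frac1{u_m-x_j}-\sum_{\alpha\ne m}\frac1{u_m-u_\alpha}-C_m,\\
K^m_k&=\frac1{x_k(x_k-1)}\Big(\frac{u_m(u_m-1)}{u_m-x_k}+\sum_{i\ne k}\frac{x_i(x_i-1)\,u_{m,i}}{x_k-x_i}\Big),\\
L^m_{kk}&=K_k^m-\Big(\frac2{x_k}+\frac2{x_k-1}+\sum_{j\ne k}\frac1{x_k-x_j}-\sum_\alpha\frac1{x_k-u_\alpha}\Big)u_{m,k},\\
L^m_{kn}&=\Big(\frac1{x_k-x_n}-\frac1{u_m-x_n}\Big)u_{m,k}+\Big(\frac1{x_n-x_k}-\frac1{u_m-x_k}\Big)u_{m,n},\qquad k\ne n,\\
S^m_{kn}&=u_{m,k}\sum_{\alpha\ne m}\Big(\frac1{u_m-u_\alpha}-\frac1{x_k-u_\alpha}\Big)u_{\alpha,n}.
\end{align*}
The system is, for all $m,k,n\in\{1,\dots,g\}$,
\begin{equation}\label{second}
2u_{m,kn}=L^m_{kn}+\Big(A_m-\frac1{u_m-x_k}-\frac1{u_m-x_n}\Big)u_{m,k}u_{m,n}+\frac{S^m_{kn}+S^m_{nk}}2 .
\end{equation}
We have collected the cubic terms of \cite[Theorem 2]{DS} into $C_m$ by means of the partial fraction expansion of $1/U$. We have also corrected a misprint: the range $j\neq k,m$ in the second line of the mixed equation there should be $j\ne k,n$.

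Finally, we attach to the first derivatives of $u_m$ the polynomial
$$Q_m(z)=\Big(u_m(u_m-1)-(z-u_m)\sum_{i=1}^g\frac{x_i(x_i-1)\,u_{m,i}}{z-x_i}\Big)\prod_{j=1}^g(z-x_j).$$
It is the polynomial of degree at most $g$ with the values
\begin{equation}\label{Qvalues}
Q_m(u_m)=R(u_m),\qquad Q_m(x_k)=R'(x_k)(u_m-x_k)\,u_{m,k}.
\end{equation}

\begin{theorem}\label{thm_converse}
System \eqref{pfaff} is completely integrable. For a holomorphic map $\bu$ on $X$ with $(\x,\bu(\x))\in\M$, the following are equivalent:
\begin{itemize}
\item[(a)] $\bu$ is an isoperiodic family;
\item[(b)] $(\bu,q)$ solves \eqref{pfaff} for some $q$;
\item[(c)] $\bu$ solves \eqref{second}, and $Q_1,\dots,Q_g$ are proportional at one point of $X$.
\end{itemize}
In this case $q=q(u_m)Q_m/R(u_m)$ on $X$ for every $m$, and
\begin{equation}\label{DOmega}
D\Omega=-d(p_D/v)
\end{equation}
for every vector field $D$.
\end{theorem}
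{\it Proof.} The periods are constant if and only if the differentials
$$D\Omega=\Big(Dq+\frac q2\sum_{a\in\B}\frac{Da}{z-a}\Big)\frac{dz}v$$
are exact. By Lemma \ref{lemma_basis}(i) this means that $D\Omega=-d(p/v)$ with $\deg p\le g+1$, and then $p(a)=q(a)Da$ for $a\in\B$. The values at $0,1,x_1,\dots,x_g$ give $p=p_D$. Since $q(u_m)\neq0$ by Theorem \ref{thm_local}, the values at the $u_m$ give the first equation in \eqref{pfaff}. The second one is \eqref{DOmega} written out. Thus (a) and (b) are equivalent, and complete integrability follows from Theorem \ref{thm_local}.

Assume (b). Then
\begin{equation}\label{first}
u_{m,k}=\frac{q(x_k)}{q(u_m)}\,\ell_k(u_m)=\frac{q(x_k)}{R'(x_k)}\cdot\frac{R(u_m)}{q(u_m)}\cdot\frac1{u_m-x_k}.
\end{equation}
Together with \eqref{Qvalues}, this gives $q=q(u_m)Q_m/R(u_m)$.

The function $q(x_k)$ is not identically zero. Otherwise $\partial_k\Omega=0$ by \eqref{DOmega}, which is impossible because $q^2/\Delta$ has odd order at the moving point $x_k$. So it suffices to verify \eqref{second} where all $q(x_k)\ne0$. Let $a=x_k$ or $a=u_m$. Evaluating the second equation of \eqref{pfaff} at $z=a$ and adding $q'(a)Da$, we get for the total derivative
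$$2D\log q(a)=D\log\Delta'(a)-\xi_D'(a).$$
Hence the logarithmic derivative of \eqref{first} is given by
\begin{equation}\label{logder}
\frac{2u_{m,kn}}{u_{m,k}}=\partial_n\log\frac{R(u_m)U(x_k)}{(u_m-x_k)^2R'(x_k)U'(u_m)}+\xi_{\partial_n}'(u_m)-\xi_{\partial_n}'(x_k).
\end{equation}
From $\xi_{\partial_n}=Q_m(x_n)\ell_n/Q_m$ we compute
\begin{align*}
\xi'_{\partial_n}(u_m)&=\Big(\frac1{u_m}+\frac1{u_m-1}-\frac1{u_m-x_n}-C_m\Big)u_{m,n},\\
u_{m,k}\,\xi'_{\partial_n}(x_k)&=\Big(\frac1{x_k-x_n}+\frac1{u_m-x_k}\Big)u_{m,n},\qquad n\ne k,\\
u_{m,k}\,\xi'_{\partial_k}(x_k)&=\Big(\frac1{x_k}+\frac1{x_k-1}+\frac1{u_m-x_k}\Big)u_{m,k}-K^m_k.
\end{align*}
Substituting in \eqref{logder}, we obtain \eqref{second} with $S^m_{kn}$ as the last term. By \eqref{first}, each summand of $S^m_{kn}$ is symmetric in $k$ and $n$. This proves (c).

Assume (c), with proportionality at $\x^0$. By \eqref{Qvalues}, the polynomial $q^0=Q_1|_{\x=\x^0}$ vanishes at no $u_m(\x^0)$. Take the isoperiodic family with initial data $\bu(\x^0),q^0$. It solves \eqref{second} and has the same polynomials $Q_m$ at $\x^0$ as $\bu$, hence the same first derivatives. System \eqref{second} determines all higher derivatives, so this family equals $\bu$ near $\x^0$. The class $[Q_1dz/v]$ is holomorphic and nowhere zero on $X$. It is proportional to a constant class near $\x^0$, hence on all of $X$. Rescaling it gives (a). $\Box$

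\begin{remark}
For $g\ge2$, system \eqref{second} is not completely integrable, so its initial data cannot be arbitrary. Indeed, compute $\partial_2u_{1,11}-\partial_1u_{1,12}$ from \eqref{second}. Its part of degree three in the derivatives of $u_2$ is
$$-\tfrac18C_2\,u_{2,1}\,(\kappa_1u_{1,1}u_{2,2}-\kappa_2u_{1,2}u_{2,1}),\qquad \kappa_k=\frac1{u_1-u_2}-\frac1{x_k-u_2},$$
which is a nonzero polynomial. We have not determined whether the compatibility conditions of \eqref{second} by themselves force the proportionality in (c). Nothing below depends on this.
\end{remark}

For isoperiodic families $\bu^1,\dots,\bu^s$ on the same ball, let $\tau(\bu^1,\dots,\bu^s)$ denote the transcendence degree over $\C(\x)$ of the field generated by their components and all their partial derivatives. For one family, by Theorem \ref{thm_converse}, this field is generated by $\bu$ and the ratios of the coefficients of $q$. Equivalently, it is generated by $\bu$ and $u_{1,1},\dots,u_{1,g}$. Thus $\tau(\bu)\le2g$, and $\tau(\bu)\le2g-1$ for the first kind. We call $\bu$ {\it algebraic} if $\tau(\bu)=0$. Shrinking $X$ does not change $\tau$, and we do so freely.

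\section{Variation of the curve}

\subsection{Variational formulas along an isoperiodic family}

Fix an isoperiodic family. Put $\nu=g$ if it is of the third kind, and $\nu=g-1$ if it is of the first kind.

\begin{lemma}\label{lemma_generic}
On a dense open subset of $X$, the polynomial $q$ has degree $\nu$, and its zeros $\gamma_1,\dots,\gamma_\nu$ are simple and lie outside $\B$.
\end{lemma}
{\it Proof.} It suffices to show that no degeneration occurs identically. We know this for the vanishing of $q(u_m)$ and $q(x_k)$. Where all $q(x_k)\ne0$, every polynomial $p$ of degree at most $g+1$ divisible by $z(z-1)$ equals $p_D$ for a unique tangent vector $D$.

If $q(0)\equiv0$, then \eqref{pfaff} at $z=0$ gives $p_D'(0)=0$, which fails for $p=z(z-1)$. The same applies at $z=1$. If $\deg q\le g-2$ identically, then $D\Omega$ vanishes at $\infty^\pm$. This contradicts \eqref{DOmega} for $p=z^{g-1}(z-1)$. If $q$ has a multiple zero $\gamma(\x)\notin\B$ on an open set, then $g\geq2$ and $D\Omega$ vanishes over $\gamma$. This contradicts \eqref{DOmega} for $p=z(z-1)(z-\gamma)$. $\Box$

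\medskip
We shrink $X$ into this subset and introduce, for $1\le k\le\nu$, the vector fields
$$D_k=\sum_{i=1}^g\frac{x_i(x_i-1)}{x_i-\gamma_k}\,\partial_i,\qquad\mbox{for which}\quad\xi_{D_k}=\frac{z(z-1)}{z-\gamma_k}.$$
For the first kind we add $D_0=\sum x_i(x_i-1)\partial_i$, for which $\xi_{D_0}=z(z-1)$. The corresponding $g$ polynomials $p_D$ are linearly independent, so these fields form a basis at each point.

Define holomorphic differentials $\omega_k$ and linear forms $\rho_k$ on $H^{1,0}$ by
$$\omega_k=\frac{\Omega}{z-\gamma_k},\qquad\rho_k\Big(\frac{r(z)\,dz}v\Big)=\frac{r(\gamma_k)}{q'(\gamma_k)},\qquad\mbox{so that}\quad\rho_k(\omega_l)=\delta_{kl}.$$
The common kernel $H_0$ of the $\rho_k$ is zero for the third kind and $\C[\Omega]$ for the first kind. In both cases it is independent of $\x$.

We normalize the intersection form on $H$ by $\langle\eta,\omega\rangle=\sum{\rm res}\,(\omega\int\eta)$ for differentials of the second kind. For holomorphic differentials we put $B_D(\omega,\hat\omega)=\langle\nabla_D\omega,\hat\omega\rangle$.

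\begin{lemma}\label{lemma_variation}
For $1\le k,l\le\nu$ with $k\ne l$ we have
\begin{align}
B_{D_k}(\omega,\hat\omega)&=\frac{2\gamma_k(\gamma_k-1)\,q'(\gamma_k)^2}{\Delta(\gamma_k)}\,\rho_k(\omega)\rho_k(\hat\omega),\label{rankone}\\
\nabla_{D_l}\omega_k&=-\omega_k+\beta_{kl}(\omega_k-\omega_l),\qquad\beta_{kl}=\frac{\gamma_l(\gamma_l-1)}{(\gamma_k-\gamma_l)^2}\ne0.\label{rotation}
\end{align}
Formula \eqref{rankone} also holds when $\nu=1$. For the first kind, $B_{D_0}=0$.
\end{lemma}
{\it Proof.} Let $\omega=r\,dz/v$ and $\hat\omega=\hat r\,dz/v$. In the parameter $\zeta=\sqrt{z-a}$ at a ramification point,
$$D\omega=\Big(\frac{r(a)\,Da}{\sqrt{\Delta'(a)}\,\zeta^2}+O(1)\Big)d\zeta,\qquad\hat\omega=\Big(\frac{2\hat r(a)}{\sqrt{\Delta'(a)}}+O(\zeta^2)\Big)d\zeta .$$
Since $Da=\xi_D(a)$, this gives the Rauch formula
$$B_D(\omega,\hat\omega)=-2\sum_{a\in\B}\underset{z=a}{\rm res}\,\frac{r\hat r\,\xi_D}{\Delta}\,dz .$$
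For $D=D_k$ the only other pole of this rational differential is $\gamma_k$, and for $D=D_0$ there is none. The residue theorem gives \eqref{rankone} and $B_{D_0}=0$.

For a function $f(\x,z)$, equation \eqref{DOmega} implies
\begin{equation}\label{transport}
D(f\Omega)=(Df+\xi_Df')\,\Omega-d(fp_D/v).
\end{equation}
Take $D=D_l$ and $f=1/(z-\gamma_k)$. Since $p_D(\gamma_k)=0$, system \eqref{pfaff} gives $(Dq)(\gamma_k)=-p_D'(\gamma_k)$, that is, $D\gamma_k=\xi_D(\gamma_k)$. Hence
$$Df+\xi_Df'=\frac{\xi_D(\gamma_k)-\xi_D(z)}{(z-\gamma_k)^2}=-\frac1{z-\gamma_k}+\beta_{kl}\Big(\frac1{z-\gamma_k}-\frac1{z-\gamma_l}\Big),$$
which proves \eqref{rotation}. $\Box$

\subsection{Monodromy of a variety containing an isoperiodic family}

Let $Y$ be a smooth connected quasi-projective variety. A morphism $Y\to\M$ gives a local system $H$ on $Y$. Let $M\subset\Sp(H)$ be the Zariski closure of its monodromy group, and let $\m$ be the Lie algebra of $M$. Both are defined over $\Q$. We use two theorems of Deligne \cite[Sections 4.1 and 4.2]{De71}:
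\begin{itemize}
\item[(H1)] The identity component of $M$ is semisimple.
\item[(H2)] In a tensor product of such local systems on $Y$, the monodromy invariants form a Hodge substructure, whose Hodge decomposition does not depend on the point of $Y$.
\end{itemize}
A reductive group is the stabilizer of its invariant tensors \cite[Proposition 3.1]{De82}. So $\m$ consists of the endomorphisms that annihilate the $M$-invariants of all $H^{\otimes j}$.

For $e\in H$, let $N_e$ be the operator $h\mapsto\langle h,e\rangle e$. The next lemma is a variant of the argument of Kazhdan and Margulis presented in \cite[Section 5]{De74}.

\begin{lemma}\label{lemma_sp}
Let $M\subset\Sp(H)$ be connected and semisimple, and let $N_e\in\m$ for some $e\ne0$. Then the span $W$ of $Me$ is nondegenerate, and $\m$ contains $\lsp(W)$, acting by zero on $W^\perp$. In particular, $W$ is an isotypic component of the $M$-module $H$.
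\end{lemma}
{\it Proof.} Let $W'$ be an invariant complement of $W$. Then $N_eW'\subset W\cap W'=0$. So $W'$ is orthogonal to $e$, and hence to $W$. Thus $W$ is nondegenerate.

The Zariski closure $O$ of $\C\cdot Me$ is an irreducible $M$-invariant cone spanning $W$, and $N_w\in\m$ for $w\in O$. For $w,w'\in O$ and $t\in\C$ we get
$$w+t\langle w,w'\rangle w'=\exp(tN_{w'})\,w\in O.$$
The pairs with $\langle w,w'\rangle\neq0$ are dense in $O\times O$. Therefore $O+O\subset O$, and $O=W$. The operators $N_w$, $w\in W$, span $\lsp(W)$. $\Box$

\medskip
A holomorphic differential $\Omega$ in genus two is called an {\it eigenform} if $[\Omega]$ is an eigenvector of a self-adjoint endomorphism of $H^1(\T,\Q)$ with a real quadratic irrational eigenvalue. This condition depends only on the periods. The eigenspaces are then the span of $[\Omega],[\bar\Omega]$ and its orthogonal complement. Hence the periods do not form a lattice, and the Jacobian has real multiplication; see \cite{McM}.

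\begin{proposition}\label{prop_monodromy}
Let $\bu$ be an isoperiodic family. Suppose that the map $\x\mapsto(\x,\bu(\x))$ lifts holomorphically to $Y$, and that $M$ is connected. Then $M=\Sp(H)$, unless $\bu$ is of the first kind and one of the following holds:
\begin{itemize}
\item[(a)] the periods of $\Omega$ form a lattice in $\C$;
\item[(b)] $g=2$, $\Omega$ is an eigenform, and $M={\rm SL}(W)\times{\rm SL}(W^\perp)$ for a plane $W$ with $[\Omega]\in W^\perp$.
\end{itemize}
\end{proposition}
{\it Proof.} If $\nu=0$, then $g=1$ and (a) holds. Let $\nu\ge1$.

We first produce operators of rank one in $\m$. Let $J_\x$ be the operator equal to $1$ on $H^{1,0}$ and to $-1$ on $H^{0,1}$ at the point $\x$. It acts on $H^{\otimes j}$ as a derivation. By (H2) it preserves the invariants, and its action on them is independent of $\x$. Hence $J_\x$ normalizes $\m$, and $J_\x-J_{\x'}\in\m$ for all $\x,\x'\in X$. Consequently $DJ\in\m$ for every holomorphic vector field $D$.

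Let $\omega$ be a holomorphic section of $H^{1,0}$, so that $\nabla_D\bar\omega=0$. Differentiating $J\omega=\omega$ and $J\bar\omega=-\bar\omega$ gives $(DJ)\omega=2(\nabla_D\omega)^{0,1}$ and $(DJ)\bar\omega=0$. Thus
$$\langle(DJ)h,\hat h\rangle=2B_D(h^{1,0},\hat h^{1,0}),\qquad h,\hat h\in H.$$
Define $e_k\in H^{0,1}$ by $\langle\omega,e_k\rangle=\rho_k(\omega)$. By \eqref{rankone}, the operator $D_kJ$ is a nonzero multiple of $N_{e_k}$. So $N_{e_k}\in\m$.

By Lemma \ref{lemma_sp}, $e_k$ lies in a nondegenerate isotypic component $W_k$ with $\lsp(W_k)\subset\m$. There are finitely many isotypic components, so $W_k$ is independent of $\x$ by continuity. The operators $\exp(tJ_\x)$ permute these components, and by continuity in $t$ they preserve each of them. Hence the orthogonal projection $\pi$ onto $W_k$ commutes with $\nabla$ and with $J_\x$.

We claim that all the $W_k$ coincide. Suppose that $W_l\ne W_k$. For each $j$, the number $\rho_j(\pi\omega)=\langle\omega,\pi e_j\rangle$ equals $\rho_j(\omega)$ if $W_j=W_k$, and zero otherwise. So $(\pi-1)\omega_k$ and $\pi\omega_l$ lie in $H_0$. Apply $\pi-1$ to \eqref{rotation}. The left hand side then lies in $H_0$, because $H_0$ is constant. The right hand side is congruent to $\beta_{kl}\omega_l$ modulo $H_0$. This is a contradiction.

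The common space $W=W_k$ is nondegenerate and contains the $\nu$-dimensional isotropic span of the $e_k$. So $\dim W\ge2\nu$. If $W=H$, then $M=\Sp(H)$.

Otherwise the family is of the first kind and $\dim W^\perp=2$. The plane $W^\perp$ is nondegenerate and $J_\x$-invariant, so it contains a nonzero holomorphic differential. This differential is annihilated by all $\rho_k$, whence $[\Omega]\in W^\perp$. The automorphisms of the field $\C$ permute the isotypic components. If they all preserve $W$, then $W^\perp$ is defined over $\Q$, and the group of periods has rank at most two. It spans $\C$ over $\mathbb R$ by the Riemann bilinear relations, so (a) holds.

In the remaining case a conjugate of $W$ lies in $W^\perp$. Then $g=2$, the planes $W$ and $W^\perp$ are conjugate over a quadratic field $\Q(\sqrt\delta)$, and $\m=\lsp(W)\oplus\lsp(W^\perp)$. Since $\langle e_1,\bar e_1\rangle\ne0$, we have $\bar W\neq W^\perp$, so this field is real. The operator equal to $\sqrt\delta$ on $W^\perp$ and to $-\sqrt\delta$ on $W$ is rational and self-adjoint. Thus (b) holds. $\Box$

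\section{Algebraic and transcendental families}

\begin{theorem}\label{thm_dichotomy}
Let $\bu$ be an isoperiodic family of any genus $g\ge1$.
\begin{itemize}
\item[(i)] Let $\bu$ be a generalized Toda family. Then $\tau(\bu)=0$ if it is a Toda family, and $\tau(\bu)=2g$ otherwise.
\item[(ii)] Let $\bu$ be of the first kind. Then $\tau(\bu)=0$ if the periods form a lattice, $\tau(\bu)=1$ if $g=2$ and $\Omega$ is an eigenform, and $\tau(\bu)=2g-1$ in all other cases.
\end{itemize}
\end{theorem}

The existence of the exceptional families is well known, see \cite{BG,McM}. The content of the theorem is that there are no others.

\begin{corollary}
A generalized Toda family whose branch points $x_1,\dots,x_g,u_1,\dots,u_g$ satisfy a nontrivial polynomial relation is a Toda family.
\end{corollary}
{\it Proof.} Such a relation gives $\tau(\bu)<2g$. $\Box$

\medskip
To prove Theorem \ref{thm_dichotomy}, we express $\tau$ through monodromy. We need the following form of the Ax--Schanuel theorem, due to Bakker and Tsimerman \cite[Theorem 1.3 and Section 2]{BT}; see also \cite[Theorem A]{BCFN}.
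\begin{itemize}
\item[(AS)] Let $\mathcal V$ be an admissible graded-polarizable variation of integral mixed Hodge structures on a smooth connected variety $Y$, and let $o\in Y$. Assume that the Zariski closure $G$ of its monodromy group is connected. Let $\Sigma$ be the set of pairs $(y,T)$, where $T:\mathcal V_y\to\mathcal V_o$ is the flat transport along some path. Then the Zariski closure $P$ of $\Sigma$ in the bundle of isomorphisms is a principal $G$-bundle over $Y$. If $V\subset P$ is an irreducible subvariety, and $V'$ is an analytic component of $V\cap\Sigma$ whose projection is Zariski dense in $Y$, then $\dim V\ge\dim V'+\dim G$.
\end{itemize}
This applies to direct sums of the local systems $E$, which are of geometric origin. Their algebraic structure is that of algebraic de Rham cohomology.

Let $\bu^1,\dots,\bu^s$ be isoperiodic families on $X$, with polynomials $q^1,\dots,q^s$. Let $Z\subset(\M\times\C P^g)^s$ be the Zariski closure of the image of
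$$\x\mapsto\big(\x,\bu^i(\x),[q^i(\x)]\big)_{i=1}^s .$$
It is irreducible, of dimension $g+\tau(\bu^1,\dots,\bu^s)$, and carries local systems $E_i\supset H_i$. Choose a connected finite unramified covering $Y$ of the smooth part of $Z$ on which the Zariski closure $G$ of the monodromy group of $\bigoplus E_i$ is connected. After shrinking $X$, our map lifts to an embedding $\iota:X\to Y$ with Zariski dense image. The classes of the differentials $q^idz/v$ define an algebraic section $\sigma$ of $\prod\mathbb P(E_i)$ over $Y$, which is flat along $\iota(X)$. Fix $o\in\iota(X)$.

The proof of the next statement adapts that of \cite[Theorem 5.4]{BT}.

\begin{proposition}\label{prop_orbit}
We have $\tau(\bu^1,\dots,\bu^s)=\dim\,G\cdot\sigma(o)$.
\end{proposition}
{\it Proof.} Let $G_o$ be the stabilizer of $\sigma(o)$, and let $V=\{(y,T)\in P:\ T\sigma(y)=\sigma(o)\}$. The nonempty fibres of $V\to Y$ are orbits of $G_o$, so $\dim V\le\dim Y+\dim G_o$. Flat transport lifts $\iota(X)$ to $V\cap\Sigma$. Applying (AS) to an irreducible component of $V$ that contains this lift, we get $\dim V\ge g+\dim G$. Hence $\dim Y\ge g+\dim G\cdot\sigma(o)$.

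Conversely, the image of $V$ in $Y$ is constructible and Zariski dense, so it contains a nonempty Zariski open set. We may assume that all $q^i(u^i_m)\ne0$ on this set. There a local flat transport $T_y$ takes $\sigma(y)$ into $G\cdot\sigma(o)$. The map $y\mapsto(\x,T_y\sigma(y))$ is locally injective by \eqref{localiso} and the linearity of $[\Omega]$ in $q$. Hence $\dim Y\le g+\dim G\cdot\sigma(o)$. $\Box$

\medskip
{\it Proof of Theorem \ref{thm_dichotomy}.} Suppose first that the group of periods $\Lambda$ is cyclic, or that the family is of the first kind and $\Lambda$ is a lattice. Integrating $\Omega$ gives a map $f$ from $\T$ to the compactification of $\C/\Lambda$, with $\Omega=f^*dw$. The degree of $f$ is determined by the periods, through the residue or the area, so it is constant. The triples $(\x,\bu,q)$ for which $\Omega=f^*dw$ for some map $f$ of this degree to this fixed curve form a constructible set. All of them have periods in the discrete group $\Lambda$. By Theorem \ref{thm_local}, near a point of our family this set coincides with the family. So the Zariski closure of the family has dimension $g$, and $\tau(\bu)=0$.

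In the other cases we use Proposition \ref{prop_orbit} with $s=1$. Let $\bu$ be of the third kind and not a Toda family. Normalize the residue of $\Omega$ at $\infty^+$ to be $1/(2\pi{\rm i})$. The group $G$ acts faithfully on the affine hyperplane $E^1\subset E$ of classes with this residue, which is defined over $\Q$. By Proposition \ref{prop_monodromy}, the linear part of this action is $\Sp(H)$. The translations in $G$ form a submodule of $H$, which is $H$ or $0$.

If it is $H$, then $G$ is transitive on $E^1$. If it is $0$, then $G\cong\Sp(H)$ is reductive and has a fixed point in $E^1$, and $G$ is transitive on the complement of this point. The fixed point is unique, hence rational. It differs from $[\Omega]$, since the periods of a rational class form a cyclic group. In both cases the orbit of $[\Omega]$ has dimension $2g$. This proves (i).

Let $\bu$ be of the first kind, with periods not forming a lattice. If $M=\Sp(H)$, the orbit of $\sigma(o)$ is $\mathbb P(H)$, and $\tau(\bu)=2g-1$. Otherwise we are in case (b) of Proposition \ref{prop_monodromy}. Then $\Omega$ is an eigenform, the orbit is $\mathbb P(W^\perp)$, and $\tau(\bu)=1$. It remains to note that an eigenform cannot have $\tau(\bu)=3$. The Jacobians of such a family have real multiplication by a fixed order, so they lie on a Humbert surface. This is a proper algebraic subvariety of the moduli space \cite{McM}, and it gives a polynomial relation between $\x$ and $\bu$. $\Box$

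\begin{remark}\label{rem_picard}
For $g=1$, the map $z\mapsto z(1-x)/(z-x)$ sends $0,1,x,u,\infty$ to $0,1,\infty,t,1-x$, where
\begin{equation}\label{t}
t=\frac{u(1-x)}{u-x}.
\end{equation}
Along a generalized Toda family, $\int_{\infty^-}^{\infty^+}dz/v$ is a constant linear combination of the periods of $dz/v$. So $1-x$, as a function of $t$, is a Picard solution of the sixth Painlev\'e equation. In this case Theorem \ref{thm_dichotomy}(i) recovers known properties of these solutions; see \cite{Maz} for their classification.
\end{remark}

\section{Algebraic independence of generalized Toda families}

We call two families {\it distinct} if their polynomials $U$ are different, that is, if they do not differ merely by the numbering of $u_1,\dots,u_g$.

\begin{theorem}\label{thm_independence}
Let $g\ge1$, and let $\bu^1,\dots,\bu^s$ be pairwise distinct generalized Toda families on the same ball, none of which is a Toda family. Then
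$$\tau(\bu^1,\dots,\bu^s)=2gs.$$
For $g\ne2$, we have $\tau(\bu^1,\dots,\bu^s)=\sum_i\tau(\bu^i)$ for all pairwise distinct isoperiodic families of either kind.
\end{theorem}

For the proof we need to know that a family is determined by its Jacobians up to isogeny.

\begin{proposition}\label{prop_rigidity}
Let $\bu$ and $\tilde\bu$ be isoperiodic families on $X$. Let $\Phi:H^1(\T,\Q)\to H^1(\tilde\T,\Q)$ be a flat isomorphism that preserves the Hodge decomposition at every point and multiplies the intersection form by a constant $c\neq0$. Suppose that $\nu\ge2$ for $\bu$, or that $g=1$ and $\bu$ is not algebraic. Then $\tilde U=U$.
\end{proposition}
{\it Proof.} Let $\nu\ge2$, and shrink $X$ so that Lemma \ref{lemma_generic} applies to both families. We have
\begin{equation}\label{BPhi}
\tilde B_D(\Phi\omega,\Phi\hat\omega)=c\,B_D(\omega,\hat\omega),
\end{equation}
so $B_D$ and $\tilde B_D$ have the same rank. By Lemma \ref{lemma_variation}, for $D=\sum t_kD_k$ the rank of $B_D$ is the number of nonzero $t_k$ with $k\ge1$. Comparing the maximal ranks, we see that the two families are of the same kind.

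The form $\tilde B_{\tilde D_k}$ has rank one. So $\tilde D_k=tD_l+t_0D_0$ for some $l$, where the term with $t_0$ is absent for the third kind. Thus the function
$$\frac1{z-\tilde\gamma_k}-\frac t{z-\gamma_l}-t_0$$
vanishes at $x_1,\dots,x_g$. For the third kind its numerator has degree at most $1$, and $g\ge2$. For the first kind the degree is at most $2$, and $g\ge3$. In both cases the function vanishes identically, so $\tilde\gamma_k=\gamma_l$. After renumbering, $\tilde\gamma_k=\gamma_k$ for all $k$. Hence $\tilde q=\lambda(\x)q$, $\tilde D_k=D_k$ and $\tilde\xi_D=\xi_D$.

Consider the rational function
$$F=\frac{\tilde\Omega^2}{\Omega^2}=\lambda^2\,\frac U{\tilde U}.$$
Comparing \eqref{transport} for $f=\sqrt F$ with \eqref{DOmega} for $\tilde\Omega$, we get $DF+\xi_DF'=0$. Both $F$ and $D_kF$ are regular at $\gamma_k$, while $\xi_{D_k}$ has a pole there. Therefore $F'(\gamma_k)=0$.

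By \eqref{BPhi} and \eqref{rankone}, there are holomorphic functions $\kappa_k$ with
$$\tilde\rho_k\circ\Phi=\kappa_k\rho_k,\qquad\kappa_k^2F(\gamma_k)=c .$$
In particular $\Phi\omega_k\equiv\kappa_k\tilde\omega_k$ modulo $\tilde H_0$. For $l\ne k$, apply $\nabla_{D_l}$ and then $\tilde\rho_l$ to this congruence. By \eqref{rotation} the result is $-\beta_{kl}\kappa_l=-\beta_{kl}\kappa_k$. So all $\kappa_k$ are equal, and $F$ takes the same value $F_0$ at all $\gamma_k$. The polynomial $\lambda^2U-F_0\tilde U$ has degree at most $g$ and has $\nu$ double zeros. Since $2\nu>g$, it is zero. Both $U$ and $\tilde U$ are monic, so $\tilde U=U$.

Now let $g=1$ and let $u$ be non-algebraic. By Theorem \ref{thm_dichotomy}, the functions $x$, $u$, $du/dx$ are algebraically independent. The two elliptic curves are related by an isogeny of fixed degree. So their moduli \eqref{t} satisfy $\tilde t=\phi(t)$ with a nonconstant algebraic function $\phi$. Hence $\tilde u=\psi(x,u)$ with an algebraic function $\psi$, and $\psi_u\neq0$.

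The right hand side of \eqref{second} is a cubic polynomial in $du/dx$ with leading coefficient $x(x-1)/(u(u-1)(u-x))$. Substitute $\psi(x,u)$ in the equation for $\tilde u$ and compare the cubic terms. This gives
$$\frac{\psi_u^2}{\psi(\psi-1)(\psi-x)}=\frac1{u(u-1)(u-x)}.$$
At fixed $x$, formula \eqref{t} yields
$$\frac{du^2}{u(u-1)(u-x)}=-\frac{dt^2}{t(t-1)(t+x-1)}.$$
Consequently
$$\phi'(t)^2\,\frac{t(t-1)}{\phi(\phi-1)}=\frac{\phi+x-1}{t+x-1}.$$
The left hand side and $\phi$ are algebraic over $\C(t)$, while $x$ is transcendental over $\C(t)$. This forces $\phi=t$, and so $\tilde u=u$. $\Box$

\medskip
{\it Proof of Theorem \ref{thm_independence}.} Algebraic families can be discarded. Take $Y$ and $G$ as in Proposition \ref{prop_orbit}. Let $G_i$ be the image of $G$ in ${\rm GL}(E_i)$, and let $\g$, $\g_i$ be the Lie algebras. Under either hypothesis of the theorem the exceptions in Proposition \ref{prop_monodromy} are excluded, so $G_i$ maps onto $\Sp(H_i)$. The computation of orbits in the proof of Theorem \ref{thm_dichotomy} then shows that the $G_i$-orbit of the $i$-th component of $\sigma(o)$ has dimension $\tau(\bu^i)$. By Proposition \ref{prop_orbit}, it suffices to prove that $\g=\bigoplus\g_i$.

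Suppose that $\g$ does not map onto $\lsp(H_i)\oplus\lsp(H_j)$ for some $i\ne j$. By Goursat's lemma its image is the graph of an isomorphism. All automorphisms of $\lsp(2g,\C)$ are inner, so $H_i$ and $H_j$ are isomorphic $G$-modules. The space ${\rm Hom}_G(H_i,H_j)$ is a line defined over $\Q$, and by (H2) it is a Hodge substructure. Its rational generator $\Phi$ therefore preserves the Hodge decomposition. It multiplies the intersection form by a constant, because an invariant form on $H_i$ is unique up to a factor. For $g\geq2$ our hypotheses give $\nu\ge2$. So Proposition \ref{prop_rigidity} applies in every genus, and shows that $\bu^i$ and $\bu^j$ are not distinct. This is a contradiction.

A subalgebra of a direct sum of simple Lie algebras that maps onto each summand and each pair of summands is the whole sum; this is Ribet's lemma \cite{Ri}. So $\g$ maps onto $\bigoplus\lsp(H_i)$.

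The kernel $\mathfrak u$ of this map is a submodule of $\bigoplus{\rm Hom}(E_i/H_i,H_i)=\bigoplus H_i$. These summands are simple and pairwise non-isomorphic, so $\mathfrak u$ is the direct sum of its projections $\mathfrak u_i\subset\g_i$. The algebra $\g_i/\mathfrak u_i$ is a quotient of $\g/\mathfrak u$, hence semisimple. So $\mathfrak u_i$ is the whole abelian kernel of $\g_i\to\lsp(H_i)$. Therefore $\dim\g=\sum\dim\g_i$, as required. $\Box$

\begin{remark}
The second statement of Theorem \ref{thm_independence} fails for $g=2$. There are three M\"obius involutions that permute $0,1,x_1,x_2$ in pairs. Each of them carries a family of the first kind to a family of isomorphic curves, and the new branch points are rational functions of the old ones.
\end{remark}

The following consequence is the property known as strong minimality, or Umemura's condition (J), in the theory of Painlev\'e equations; see \cite{NP}.

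\begin{corollary}\label{cor_minimal}
Let $\K\supset\C(\x)$ be a field of meromorphic functions on $X$ that is closed under $\partial_1,\dots,\partial_g$. The field generated over $\K$ by a generalized Toda family and its derivatives has transcendence degree $0$ or $2g$ over $\K$.
\end{corollary}
{\it Proof.} Take $q$ monic, and let $y=(y_1,\dots,y_{2g})$ consist of $\bu$ and the other coefficients of $q$. Let $\delta$ be the product of all $q(u_m)$ and all differences of branch points. System \eqref{pfaff} expresses the derivatives of $y$ as polynomials in $\x$, $y$ and $1/\delta$.

Suppose that $y$ satisfies a nontrivial relation over $\K$, and that some $y_j$ is transcendental over $\K$. Choose nonzero polynomials $F_1,\dots,F_r$ generating the ideal of relations. This ideal, localized at $\delta$, is stable under the total derivatives defined by \eqref{pfaff}. So these derivatives satisfy $\partial_kF_a=\sum_bG_{kab}F_b$, where the $G_{kab}$ are polynomials in $y$ and $1/\delta$ over $\K$. Shrink $X$ so that all coefficients of the $F_a$ and $G_{kab}$ are holomorphic. By uniqueness for linear systems, a solution of \eqref{pfaff} that satisfies all equations $F_a=0$ at one point satisfies them identically.

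Let $A$ be the $\C$-algebra generated by $\x$ and these coefficients. By Chevalley's extension lemma, there is a nonzero $h\in A[y_j]$ such that every $\C$-homomorphism $A[y_j]\to\C$ not annihilating $h$ extends to $A[y,1/\delta]$. Evaluate $A$ at a point $\x^0$ where some coefficient of $h$ is nonzero. All but finitely many values of $y_j$ are then allowed. We obtain uncountably many initial values at $\x^0$ with $\delta\ne0$ and all $F_a=0$. By \eqref{localiso}, only countably many of them give Toda families.

Let $s$ be the number of monomials in $F_1$. We can thus find $s$ pairwise distinct generalized Toda families, none of them a Toda family, that satisfy $F_1=0$. The determinant formed by the values of the $s$ monomials on these families vanishes. This contradicts Theorem \ref{thm_independence}. $\Box$

\section{Isoequilibrium deformations}

Consider a union of real intervals
\begin{equation}\label{intervals}
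[0,1]\cup\bigcup_{j=1}^g[x_j,u_j],\qquad1<x_1<u_1<\dots<x_g<u_g,
\end{equation}
and let $m_0,\dots,m_g$ be the masses of the intervals for the equilibrium measure. Let $q$ be the monic polynomial of degree $g$ for which $\Omega$ has zero integral over every gap. It has one zero $\gamma_j$ inside each gap, and these zeros are the critical points of the Green function with pole at infinity. The group of periods of $\Omega$ is generated by $2\pi{\rm i}\,m_0,\dots,2\pi{\rm i}\,m_g$. An {\it isoequilibrium deformation} moves the $x_j$ and adjusts the $u_j$ so that the masses stay fixed. It is the restriction to real $\x$ of the generalized Toda family defined by $\Omega$. The masses are all rational exactly when \eqref{intervals} is the spectrum of a periodic Jacobi matrix. For these facts see \cite[Chapter 5]{Si} and \cite[Section 7]{DS}.

\begin{corollary}
Along an isoequilibrium deformation, the right endpoints are algebraic functions of the left endpoints if and only if \eqref{intervals} is the spectrum of a periodic Jacobi matrix. Otherwise the $3g$ functions $x_j,u_j,\gamma_j$ are algebraically independent over $\C$.

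More generally, take $s$ isoequilibrium deformations over the same real ball, with different vectors of masses, none of them rational. Then their $2gs$ right endpoints and critical points are algebraically independent over $\C(\x)$.
\end{corollary}
{\it Proof.} Since $\sum m_j=1$, the group of periods is cyclic if and only if all masses are rational. A polynomial relation that holds for real $\x$ persists for complex $\x$. Different vectors of masses come from different sets \eqref{intervals}, and hence from distinct families. The statements now follow from Theorems \ref{thm_dichotomy} and \ref{thm_independence}. $\Box$

\end{document}
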